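# Counting Queries over DL-Lite Ontologies Have No Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

Answering counting conjunctive queries over DL-Lite ontologies is coNP-complete in data complexity. It has been an open problem to classify the complexity of individual ontology-query pairs. We show that, unless P = NP, there is neither a dichotomy nor an effective criterion for tractability: such pairs realize infinitely many incomparable complexities between P and coNP, and the tractable pairs form a $\Sigma^0_2$-complete set. This holds for rooted queries with one counting variable over the single axiom $A\sqsubseteq\exists R$, and indeed over every DL-Lite$_{\mathrm{core}}$ TBox that can create an anonymous element. It also holds for exhaustive queries over a fixed two-axiom TBox, and for exhaustive rooted queries in DL-Lite$^{\mathcal H}_{\mathrm{core}}$. Of the eight settings given by these two logics and two query restrictions, only the one already known to be entirely tractable has a dichotomy.

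## 1 Introduction

In ontology-mediated query answering, a query is evaluated over incomplete data together with an ontology. A hardness result for a whole query language says little about the query a user actually poses. Much work therefore aims to determine the data complexity of each *ontology-mediated query* (OMQ), that is, each pair of an ontology and a query. For conjunctive queries (CQs), this has been very successful. All OMQs are tractable in DL-Lite [Calvanese et al., 2007]. Even in the expressive logic $\mathcal{ALC}$, each is in P or coNP-complete [Bienvenu et al., 2014; Bulatov, 2017; Zhuk, 2020].

Counting queries are less well understood. Kostylev and Reutter [2015] gave a semantics to the analogues of SQL's COUNT and COUNT DISTINCT and proved coNP-completeness for DL-Lite. Bienvenu, Manière and Thomazo [2020] unified the two forms as *counting CQs* (CCQs) and studied two restrictions, rootedness and exhaustiveness. Imposing both gives $\mathrm{TC}^0$ data complexity in DL-Lite$_{\mathrm{core}}$, a result implicit in [Nikolaou et al., 2019]. Hardness returns if either restriction is dropped or role inclusions are added.

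The first open problem of [Bienvenu et al., 2020] is to classify the data complexity of all counting OMQs. There are partial results. Calvanese et al. [2020] give bounds for several query shapes. For atomic counting queries, Bienvenu et al. [2021] prove tractability in DL-Lite$_{\mathrm{core}}$, and a P/coNP dichotomy for TBoxes with role inclusions but no negation.

We settle the general problem negatively. Our contributions are as follows.

1. We show that list colouring and independent set, restricted to an arbitrary polynomial-time decidable infinite graph, are polynomially equivalent to complements of counting OMQs.
2. We deduce that, if P ≠ NP, there is no dichotomy for rooted CCQs or for exhaustive CCQs in DL-Lite$_{\mathrm{core}}$, nor for exhaustive rooted CCQs in DL-Lite$^{\mathcal H}_{\mathrm{core}}$.
3. In each of these settings, and under the same assumption, tractability and coNP-hardness are $\Sigma^0_2$-complete. Hence no computable list of decidable sufficient conditions covers all tractable cases.
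4. We classify DL-Lite$_{\mathrm{core}}$ at the level of TBoxes. For each TBox, either all CCQs are in $\mathrm{TC}^0$ or the negative results already hold over that TBox. The two cases can be distinguished in polynomial time.

The closest earlier results are the non-dichotomy theorems for functional roles [Lutz and Wolter, 2017], for guarded logics [Hernich et al., 2017], and for closed concept and role names [Lutz et al., 2019]. Like the work of Feder and Vardi [1998], they combine encodings of computations with the diagonalization of Ladner [1975], and we follow this plan too.

The difficulty lies in the upper bound, which must hold for *every* ABox and threshold. An ABox may omit part of an encoding, and neither our ontologies nor our queries can test for a missing fact. It may also fix in advance any choice that a model could use to expose the omission, an obstacle also met by Hernich et al. We give two ways around this. In the first, missing information gives each affected individual a harmless choice. In the second, the count is tuned so that choices matter only when the data attains equality in the arithmetic-geometric mean inequality.

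From [Kostylev and Reutter, 2015; Bienvenu et al., 2020] we borrow the use of an existential axiom to choose colours and of dummy individuals to supply default matches. Products of counts that penalize malformed data appear in work on bag containment [Marcinkowski and Orda, 2024].

## 2 Preliminaries

**Knowledge Bases.** A *role* is a role name $P$ or its inverse $P^-$. A *basic concept* is a concept name or $\exists R$ for a role $R$. A DL-Lite$_{\mathrm{core}}$ TBox is a finite set of inclusions $B\sqsubseteq B'$ and $B\sqsubseteq\neg B'$ between basic concepts. DL-Lite$^{\mathcal H}_{\mathrm{core}}$ also allows both forms of inclusion between roles. An ABox is a finite set of assertions $A(a)$ and $P(a,b)$, which we also view as a finite structure. A knowledge base (KB) is a pair $\mathcal K=(\mathcal T,\mathcal A)$. The semantics is the usual one, with unique names.

We use the following facts about DL-Lite$_{\mathrm{core}}$ [Calvanese et al., 2007].

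- A KB is satisfiable iff, for each individual, the basic concepts it satisfies in $\mathcal A$ are jointly satisfiable w.r.t. $\mathcal T$.
- A satisfiable KB entails $B(a)$ iff $a$ satisfies in $\mathcal A$ some $B'$ with $\mathcal T\models B'\sqsubseteq B$.
- A satisfiable KB has a *canonical model*. It adds no role edges between individuals and no facts over symbols outside $\mathcal T$. It gives an individual $a$ an anonymous $R$-successor exactly when $\exists R(a)$ is entailed and $a$ has no $R$-successor in $\mathcal A$.

**Counting Queries.** We only need CCQs without answer variables. Such a query is a conjunction of atoms over individuals, existential variables and *counting variables*. A *match* in an interpretation is a homomorphism that fixes the individuals. The *count* is the number of distinct restrictions of matches to the counting variables.

A CCQ is *rooted* if every connected component of its Gaifman graph contains an individual. It is *exhaustive* if all its variables are counting variables. Conjoining exhaustive CCQs with disjoint variables multiplies their counts.

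The *minimum* of $q$ over $\mathcal K$ is its least count in a model of $\mathcal K$, or $\infty$ if there is no model. The problem $\mathrm{CA}(\mathcal T,q)$ asks, given $\mathcal A$ and a number $m$ in binary, whether the minimum over $(\mathcal T,\mathcal A)$ is at least $m$. Equivalently, it asks whether $[m,+\infty]$ is a certain answer. This problem is in coNP, and it remains decidable when $\mathcal T$ and $q$ are part of the input [Bienvenu et al., 2020].

Satisfiability is tractable, so our reductions may assume satisfiable KBs. Two problems are *equivalent* if there are polynomial-time many-one reductions in both directions.

## 3 The Classification Problem

Table 1 summarizes our results.

| CCQs | DL-Lite$_{\mathrm{core}}$ | DL-Lite$^{\mathcal H}_{\mathrm{core}}$ |
|---|---|---|
| General | no dichotomy | no dichotomy |
| Rooted | no dichotomy | no dichotomy |
| Exhaustive | no dichotomy | no dichotomy |
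| Exhaustive rooted | all in $\mathrm{TC}^0$ (known) | no dichotomy |

*Table 1: Data complexity of individual OMQs, assuming P ≠ NP. Wherever there is no dichotomy, tractability is undecidable.*

**Definition 1.** A DL-Lite$_{\mathrm{core}}$ TBox $\mathcal T$ is *generating* if $\mathcal T\models B\sqsubseteq\exists R$ for some role $R$ and some basic concept $B\neq\exists R$ that is satisfiable w.r.t. $\mathcal T$.

Two examples are
$$\mathcal T_1=\{A\sqsubseteq\exists R\},\qquad \mathcal T_2=\{A\sqsubseteq\exists R,\ \exists R^-\sqsubseteq\exists L\}.$$

**Theorem 1.** *Assume P ≠ NP, and let $\mathcal Q$ be one of the following classes of OMQs:*

- *(a) rooted CCQs with one counting variable, over any fixed generating DL-Lite$_{\mathrm{core}}$ TBox;*
- *(b) exhaustive CCQs over $\mathcal T_2$;*
- *(c) exhaustive rooted CCQs over DL-Lite$^{\mathcal H}_{\mathrm{core}}$ TBoxes.*

*Then $\mathcal Q$ contains infinitely many OMQs whose answering problems are pairwise incomparable under polynomial-time Turing reductions. None of these is in P or coNP-hard. Moreover, the OMQs of $\mathcal Q$ that are in P form a $\Sigma^0_2$-complete set, and so do those that are coNP-hard.*

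The assumption is necessary, since all these problems lie in coNP. The hypothesis on the TBox in (a), which can be tested in polynomial time, is necessary too.

**Proposition 1.** *If a DL-Lite$_{\mathrm{core}}$ TBox $\mathcal T$ is not generating, then $\mathrm{CA}(\mathcal T,q)$ is in $\mathrm{TC}^0$ for every CCQ $q$.*

*Proof.* The canonical model of a satisfiable KB has no anonymous elements. It is therefore contained in every model and attains the minimum. Satisfiability and the canonical model are first-order definable over the ABox. The size of a first-order definable relation can be compared with $m$ in $\mathrm{TC}^0$. ∎

We derive Theorem 1 from an unconditional simulation theorem.

**Definition 2.** A *polynomial-time graph* is an undirected, loop-free graph $G$ on $\{0,1\}^*$, given by a polynomially clocked machine that decides adjacency. It defines two problems in NP.

- $\mathrm{COL}(G)$: given distinct vertices, each with a list of colours from $\{1,2,3\}$, can they be coloured from their lists so that adjacent vertices differ?
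- $\mathrm{IND}(G)$: given a sequence of vertices, possibly with repetitions, and a number $j$, are there $j$ positions whose vertices are pairwise non-adjacent?

**Theorem 2.** *For each class $\mathcal Q$ of Theorem 1, one can compute from a polynomial-time graph $G$ an OMQ $(\mathcal T,q)\in\mathcal Q$ such that the complement of $\mathrm{CA}(\mathcal T,q)$ is equivalent to $\mathrm{COL}(G)$ in cases (a) and (b), and to $\mathrm{IND}(G)$ in case (c).*

Section 4 develops the tools, and Sections 5–7 prove the three cases. The graph $G$ is fixed throughout these sections. Section 8 proves Theorem 1.

## 4 Wires and Safe Choices

### 4.1 Wires

Consider structures with binary relations only, and write $P(x)$ for $P(x,x)$. A *wire* is a sequence $x_1,\dots,x_n$ with $\mathsf{Start}(x_1)$, $\mathsf{End}(x_n)$, and $\mathsf{Next}(x_i,x_{i+1})$ for all $i<n$. Any two wires span a grid of pairs, on which a universal sentence can check a computation.

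**Lemma 1.** *One can compute a finite binary signature $\sigma\supseteq\{\mathsf{Start},\mathsf{End},\mathsf{Next},\mathsf{Same},\mathsf{Adj}\}$ and a universal $\sigma$-sentence $\theta$ without equality such that the following hold.*

1. *In a finite model of $\theta$, every wire has a label in $\{0,1\}^*$, computable in polynomial time. If $x$ and $u$ lie on wires labelled $w$ and $w'$, then $\mathsf{Same}(x,u)$ holds iff $w=w'$, and $\mathsf{Adj}(x,u)$ holds iff $w$ and $w'$ are adjacent in $G$.*
2. *Given $w_1,\dots,w_n$, one can construct in polynomial time a model of $\theta$ whose $\mathsf{Next}$-graph consists of $n$ disjoint paths, each with at least two elements. $\mathsf{Start}$ and $\mathsf{End}$ hold exactly at their first and last elements, and the $i$-th path has label $w_i$.*

*Proof.* Take a deterministic one-tape machine that also receives one letter of an input stream at each step. Suppose the stream begins with $w\#$ and the tape with $w'\#$. The machine copies $w$ to a second track and tests $w$ and $w'$ for equality and adjacency. It then stays, without moving, in a final state that records both answers. It ignores what follows the first $\#$ in either input and never moves off the left end of the tape. It takes at most $p(|w|+|w'|)$ steps, for a polynomial $p$.

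The signature has a symbol for each letter $0,1,\#$. It also has one for each *content* of a tape cell, that is, a tape symbol possibly paired with a state. The content of a pair $(x,u)$ describes tape cell $u$ at time $x$. The sentence $\theta$ states the following.

- Each element has exactly one letter, and each pair has exactly one content. No element satisfies both $\mathsf{Start}$ and $\mathsf{End}$.
- Suppose $\mathsf{Start}(x)$. If $\mathsf{Start}(u)$, the content of $(x,u)$ is the letter of $u$ with the initial state. If $u$ has a $\mathsf{Next}$-predecessor, it is that letter without a state.
- If $\mathsf{Next}(x,x')$, the content of $(x',u)$ results by one machine step from the letter of $x$ and the contents at time $x$ of $u$ and its neighbours. This is required for every $\mathsf{Next}$-path $u^-,u,u^+$, for every path $u,u^+$ with $\mathsf{Start}(u)$, and for every path $u^-,u$ with $\mathsf{End}(u)$. No step moves the head right from an $\mathsf{End}$ element.
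- If $\mathsf{End}(x)$, any state in the content of $(x,u)$ is final and agrees with $\mathsf{Same}(x,u)$ and $\mathsf{Adj}(x,u)$.
- $\mathsf{Same}$ and $\mathsf{Adj}$ are invariant along $\mathsf{Next}$ in each argument.

All these conditions are universal and equality-free. The label of a wire is the longest $\#$-free prefix of its sequence of letters.

Given two wires, run the machine on their letter sequences, each followed by $\#\#\cdots$. By induction, the $i$-th row of their grid shows the $i$-th configuration, and the head is inside the grid. The last row therefore contains a final state. So $\mathsf{Same}$ and $\mathsf{Adj}$ are correct at one pair of the grid, and by invariance at all pairs. This proves (1).

For (2), pad all $w_i$ with $\#$ to a common length exceeding every $|w_i|$ and every $p(|w_i|+|w_j|)+1$. Fill each grid with the corresponding run. ∎

### 4.2 Safe Choices

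We next define an intermediate problem in which individuals choose $R$-successors while avoiding certain CQs. It uses role names $R$, $\mathsf{Adr}$ (address) and $\mathsf{Tile}_t$ for $t\subseteq\sigma$, and concept names $C,\mathsf{No}_1,\mathsf{No}_2,\mathsf{No}_3$. There are eight individuals $\mathsf c_S$, for $S\subseteq\{1,2,3\}$, called *values*. We abbreviate:
$$\begin{aligned}
\mathsf{Cell}(x)&:=\exists y\,(\mathsf{Adr}(x,y)\wedge C(y)),\\
[t](x,u)&:=\exists y\,(\mathsf{Tile}_t(x,y)\wedge\mathsf{Adr}(u,y)\wedge C(y)),\\
P(x,u)&:=\textstyle\bigvee_{t\ni P}[t](x,u)\qquad(P\in\sigma),\\
x\mapsto y&:=R(x,y)\wedge C(y)\wedge\mathsf{Cell}(x).
\end{aligned}$$
Write $\theta=\forall x_1\dots x_n\,\theta_0$ with $\theta_0$ quantifier-free. Let $\mathsf{Bad}(x_1)$ be the disjunction of:

- all atoms $\mathsf{Tile}_t(x_1,\mathsf c_S)$ and $\mathsf{Adr}(x_1,\mathsf c_S)$;
- the formulas $\exists u\,([t](x_1,u)\wedge[t'](x_1,u))$ with $t\neq t'$;
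- the formulas $\exists x_2\dots x_n\bigwedge_{i,j}[t_{ij}](x_i,x_j)$ such that $\theta_0$ is false when each $P(x_i,x_j)$ is read as $P\in t_{ij}$.

The *patterns* are the CQs obtained by expanding the disjunctions in the following formulas.

| | Formula | Parameters |
|---|---|---|
| P1 | $\mathsf{Bad}(x)\wedge x\mapsto y$ | |
| P2 | $\mathsf{Tile}_t(x,y)\wedge x\mapsto y$ | $t\subseteq\sigma$ |
| P3 | $\mathsf{Start}(x)\wedge x\mapsto\mathsf c_\emptyset$ | |
| P4 | $\mathsf{Next}(x,u)\wedge x\mapsto\mathsf c_S\wedge u\mapsto\mathsf c_{S'}$ | $S\not\subseteq S'$ |
| P5 | $\mathsf{No}_i(x)\wedge x\mapsto\mathsf c_S$ | $i\in S$ |
| P6 | $\mathsf{End}(x)\wedge\mathsf{End}(u)\wedge\mathsf{Adj}(x,u)\wedge x\mapsto\mathsf c_S\wedge u\mapsto\mathsf c_{S'}$ | $S\cap S'\neq\emptyset$ |
| P7 | $\mathsf{End}(x)\wedge\mathsf{End}(u)\wedge\mathsf{Same}(x,u)\wedge x\mapsto\mathsf c_S\wedge u\mapsto\mathsf c_{S'}$ | $i\ne j$ for some $i\in S$, $j\in S'$ |

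In each pattern, the variables form a connected subgraph of the Gaifman graph. Each variable is either a *source*, occurring in role atoms only as first argument, or a *target*, occurring in them only as second argument.

Let $\Gamma_0$ consist of all assertions $\mathsf{No}_i(\mathsf d)$, $\mathsf{Adr}(\mathsf d,\mathsf c_S)$, $\mathsf{Tile}_t(\mathsf d,\mathsf c_S)$ and $R(\mathsf d,\mathsf c_S)$, for a dummy individual $\mathsf d$. If $\Gamma_0$ holds and all values belong to $C$, then every pattern has a *default match*, which sends sources to $\mathsf d$ and targets to $\mathsf c_\emptyset$.

**Definition 3.** A *choice instance* $(\mathcal D,X)$ consists of an ABox $\mathcal D$ containing all $C(\mathsf c_S)$ and a set $X$ of individuals without $R$-successors in $\mathcal D$. We also write $C$ for the extension of $C$ in $\mathcal D$. A map $g:X\to C$ is a *safe choice* if, after the *new edges* $R(x,g(x))$ are added, no match of a pattern uses a new edge.

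**Lemma 2.** *The existence of a safe choice reduces to $\mathrm{COL}(G)$ in polynomial time.*

*Proof.* No match can use a new edge leaving an element that fails $\mathsf{Cell}$, so we remove such elements from $X$. If a remaining element satisfies $\mathsf{Bad}$, then P1 rules out a safe choice. Assume that none does.

Suppose that for some $x\in X$ there is a non-value $y\in C$ such that no $\mathsf{Tile}_t(x,y)$ holds. Then no match can use $R(x,y)$, so $x$ can choose $y$ and be removed as well.

By P2, all remaining elements must choose values, and values trigger neither P1 nor P2. Each remaining $u$ has an address in $C$, and this address is not a value. Hence for all remaining $x,u$ there is a $t$ with $[t](x,u)$. As $\mathsf{Bad}$ fails, this $t$ is unique, and the formulas $P(x,u)$ define a model $\mathfrak M$ of $\theta$ on the remaining elements.

Represent a choice of values by the set $Z$ of *marks* $(x,i)$ such that $g(x)=\mathsf c_S$ and $i\in S$. Say that marks $(e,i)$ and $(e',j)$ on $\mathsf{End}$ elements *clash* if $\mathsf{Adj}(e,e')$ and $i=j$, or if $\mathsf{Same}(e,e')$ and $i\ne j$.

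Pattern P5 only forbids individual marks. Matches of P4, P6 and P7 that use one old and one new edge only require or forbid individual marks. We can thus compute a set $Z_0$ of required marks and a set of forbidden marks such that $Z$ is safe iff:

1. $Z_0\subseteq Z$;
2. every $\mathsf{Start}$ element of $\mathfrak M$ has a mark;
3. $(x,i)\in Z$ and $\mathsf{Next}(x,u)$ in $\mathfrak M$ imply $(u,i)\in Z$;
4. $Z$ contains no forbidden mark and no two, possibly equal, clashing marks.

Let $\mathrm{cl}$ denote closure under (3). Condition (4) is inherited by subsets. So a safe choice exists iff one can give each $\mathsf{Start}$ element $s$ a colour $\gamma(s)$ such that
$$\mathrm{cl}(Z_0)\cup\bigcup_s\mathrm{cl}(\{(s,\gamma(s))\})$$
satisfies (4). Reject if $\mathrm{cl}(Z_0)$ violates (4). Otherwise give $s$ the list of colours $i$ for which $\mathrm{cl}(Z_0\cup\{(s,i)\})$ satisfies (4), and reject if some list is empty.

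If colours are taken from these lists, the only possible violations are clashes between marks coming from two different $\mathsf{Start}$ elements. Both elements must then begin wires. All wires beginning at $s$ have the same label $w(s)$: Lemma 1 applied to one such wire and itself gives $\mathsf{Same}(s,s)$, and applied to two of them it gives equal labels.

By Lemma 1 again, avoiding clashes means that $\gamma(s)=\gamma(s')$ when $w(s)=w(s')$, and $\gamma(s)\neq\gamma(s')$ when these labels are adjacent. This is the instance of $\mathrm{COL}(G)$ whose vertices are the labels $w(s)$, each with the intersection of the lists of its $\mathsf{Start}$ elements. ∎

**Lemma 3.** *From an instance of $\mathrm{COL}(G)$ one can construct in polynomial time a choice instance $(\mathcal D,X)$ that has a safe choice iff the given instance is colourable. Moreover:*

- *$\Gamma_0\subseteq\mathcal D$, and $C$ contains a fixed non-value $\mathsf o$;*
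- *the sets $X$, $C$ and $\{\mathsf d\}$ are disjoint;*
- *the $R$-edges of $\mathcal D$ are exactly the $R(\mathsf d,y)$ with $y\in C$, and deleting any of them does not affect which choices are safe.*

*Proof.* Apply Lemma 1(2) to the given vertices, and let $X$ be the domain of the resulting model. Let $C$ consist of the values, $\mathsf o$, and a new individual $\hat x$ for each $x\in X$. Besides $\Gamma_0$ and the stated $R$-edges, assert:

- $\mathsf{Adr}(x,\hat x)$ and $\mathsf{Tile}_\emptyset(x,\mathsf o)$, for $x\in X$;
- $\mathsf{Tile}_t(x,\hat u)$ for $x,u\in X$, where $t$ is the set of symbols true of $(x,u)$;
- $\mathsf{No}_i(s)$, if $s$ begins the wire of a vertex whose list omits $i$.

No formula $[t]$ links $\mathsf d$ with an element of $X$, in either direction. So a match that uses a new edge sends all sources into $X$, and it uses no old $R$-edge.

No element of $X$ satisfies $\mathsf{Bad}$, and P2 forces all of them to choose values. Given a safe choice, pick a colour from the value at the start of each wire. By P3–P6 this is a proper list colouring. Conversely, given such a colouring, let all elements on the wire of a vertex with colour $i$ choose $\mathsf c_{\{i\}}$. This choice is safe. ∎

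## 5 Rooted Counting CQs

We prove Theorem 2(a). Let $B\sqsubseteq\exists R$ witness that $\mathcal T$ is generating. After swapping a role name with its inverse if necessary, $R$ is a role name. All other symbols in the query are chosen outside $\mathcal T$.

**The Query.** Modify the patterns by adding an atom $K(x,y)$ to each occurrence of $x\mapsto y$, and by replacing each atom $C(y)$ with $R(\mathsf d,y)$. List the results as $\varphi_1,\dots,\varphi_n$, with disjoint variables. Each pattern is listed once for each occurrence of $\mapsto$ in it, and $x_j$ denotes the source of the occurrence associated with $\varphi_j$. With all variables except $b$ existentially quantified, put
$$\psi(b):=\mathsf{Sel}(b,v)\wedge\bigwedge_{j=1}^n\big(\mathsf{Sel}(b,\mathsf s_j)\wedge H_j(v,v_j)\wedge K(x_j,v_j)\wedge\varphi_j\big).$$
Here $\mathsf s_0,\dots,\mathsf s_n$ are individuals. Let $\Gamma$ consist of $\Gamma_0$, $R(\mathsf d,\mathsf o)$, all $K(\mathsf d,\mathsf c_S)$, and
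$$\mathsf{Sel}(\mathsf d,\mathsf s_i),\qquad H_j(\mathsf s_j,\mathsf o),\qquad H_j(\mathsf s_i,\mathsf c_\emptyset)\ \text{ if } i\ne j,$$
for $0\le i\le n$ and $1\le j\le n$. The query is
$$q:=R(b,z)\wedge\psi(b)\wedge\Gamma,$$
with $z$ as its only counting variable. It is rooted. We call the images of $z$ its *answers*.

Suppose that $\Gamma$ holds and that $b$ has $\mathsf{Sel}$-edges to $\mathsf s_1,\dots,\mathsf s_n$. Taking $v=\mathsf s_0$ or $v=\mathsf s_j$ and using default matches, we obtain:

> (†) $\psi(b)$ holds if $\mathsf{Sel}(b,\mathsf s_0)$ holds, and also if some $\varphi_j$ has a match satisfying $K(x_j,\mathsf o)$.

**Arbitrary ABoxes.** If $\Gamma\not\subseteq\mathcal A$, the canonical model shows that the minimum is $0$. Otherwise define the following sets of individuals:

- $F$ contains those $x$ for which $\exists R(x)$ is entailed but $\mathcal A$ gives no $R$-successor;
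- $V_1$ contains those with $\mathsf{Sel}$-edges to all of $\mathsf s_1,\dots,\mathsf s_n$;
- $V_0\subseteq V_1$ contains those that satisfy $\psi$ in $\mathcal A$;
- $Y$ contains the $R$-successors in $\mathcal A$ of elements of $V_0$;
- $C$ contains the $R$-successors in $\mathcal A$ of $\mathsf d$.

By (†) we have $\mathsf d\in V_0$, so $C\subseteq Y$. The elements of $Y$ are answers in every model.

Let $*$ be a new individual. For $g:F\to Y\cup\{*\}$, let $\mathcal A_g$ extend $\mathcal A$ by the edges $R(x,g(x))$. These edges imply no new basic concept for any individual of $\mathcal A$. So $\mathcal A_g$ is satisfiable with $\mathcal T$, and in its canonical model no individual of $\mathcal A$ has an anonymous $R$-successor. The first argument of each $R$-atom of $q$ also occurs with a symbol outside $\mathcal T$. Hence $q$ has the same matches in this model as in $\mathcal A_g$.

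Since $\mathsf d\notin F$, a match of $\psi$ can use a new edge $R(x,y)$ only if $y\in C$ and $K(x,y)\in\mathcal A$. Sending all of $F$ to $*$ thus gives no answer outside $Y\cup\{*\}$. So the minimum is $|Y|$ or $|Y|+1$, and it remains to decide which.

There are two easy cases in which it is $|Y|$. If $Y\ne C$, send all of $F$ to an element of $Y\setminus C$. If all $R$-successors in $\mathcal A$ of elements of $V_1$ lie in $Y$, send all of $F$ to $\mathsf o$.

Assume that neither case applies. Let $\mathcal D$ contain the $\mathsf{Adr}$-, $\mathsf{Tile}$- and $\mathsf{No}$-assertions of $\mathcal A$, the assertions $C(y)$ for $y\in C$, and those $R$-edges of $\mathcal A$ that are also $K$-edges. Put
$$X=\{x\in F\cap V_0\mid K(x,y)\in\mathcal A\text{ for all }y\in C\}.$$

**Claim.** *The minimum is $|Y|$ iff $(\mathcal D,X)$ has a safe choice.*

(⇐) Extend a safe choice to $F$ as follows. Send $F\setminus V_0$ to $*$, and send each $x\in(F\cap V_0)\setminus X$ to some $y\in C$ with $K(x,y)\notin\mathcal A$. No match of $\psi$ uses a new edge, so $\psi$ still defines $V_0$. All answers therefore lie in $Y$.

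(⇒) Take a model whose set of answers is $Y=C$. Each $x\in X$ satisfies $\psi$ and has an $R$-successor $g(x)$, which must lie in $C$. Suppose $g$ is not safe. Then some $\varphi_j$ has a match with $x_j\in X$. Since $\mathsf o\in C$, this match satisfies $K(x_j,\mathsf o)$. By (†), all of $V_1$ satisfies $\psi$. This gives an answer outside $Y$, a contradiction.

Together with Lemma 2, the claim reduces the complement of $\mathrm{CA}(\mathcal T,q)$ to $\mathrm{COL}(G)$.

**Hardness.** Take $(\mathcal D,X)$ from Lemma 3, drop its $C$-assertions, and add:

- $\Gamma$, and $K(x,y)$ for all $x\in X$ and $y\in C$;
- $\mathsf{Sel}(x,\mathsf s_i)$ for $x\in X$ and $0\le i\le n$;
- $B(x)$ for $x\in X$, using an edge to a new individual if $B$ is existential;
- $R(\mathsf f,\mathsf f')$ and $\mathsf{Sel}(\mathsf f,\mathsf s_j)$ for $1\le j\le n$, with $\mathsf f,\mathsf f'$ new.

In this ABox each individual satisfies at most one basic concept over the symbols of $\mathcal T$, and that concept is satisfiable. So the KB is satisfiable. As $B\ne\exists R$, we have $X\subseteq F$.

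Further, $V_1=X\cup\{\mathsf d,\mathsf f\}$ and $V_0=X\cup\{\mathsf d\}$. Indeed, $\psi(\mathsf f)$ would require an individual with both a $K$-edge to $\mathsf o$ and an $R$-successor, and there is none. Thus $Y=C$ and $\mathsf f'\notin Y$, so the claim applies. Its choice instance is $(\mathcal D,X)$ with some $R$-edges deleted. Hence the minimum is below $|C|+1$ iff the given instance is colourable. ∎

## 6 Exhaustive Counting CQs

We prove Theorem 2(b). The query is a product of two factors. One is made so large that enlarging it by $1$ never costs more than enlarging the other.

**The Query.** Replace $C(y)$ by $R(\mathsf d,y)$ in the patterns of Section 4.2, and conjoin them with disjoint variables. Add $L(\mathsf o,v)$ for each variable $v$, and add the ground atoms $R(\mathsf d,\mathsf c_S)$ and $L(\mathsf o,\mathsf c_S)$ for all $S$. Call the result $q^{\mathrm{pat}}$, and let $k$ be its number of variables. With all variables counting, put
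$$q:=q^{\mathrm{pat}}\wedge L(z_0,z_1)\wedge\dots\wedge L(z_0,z_k).$$

**Normal Models.** Given $\mathcal A$, let $F$ be the set of individuals in $A$ without an $R$-successor. Let $Y$ be the set of individuals with an $L$-successor or an $R$-predecessor. For a partial map $g$ from $F$ to $Y$, define a model $\mathcal I_g$ of $(\mathcal T_2,\mathcal A)$, using new elements $*$ and $*'$:

- add $R(x,g(x))$ where $g(x)$ is defined, and $R(x,*)$ for all other $x\in F$;
- then add $L(y,*')$ for each $y$ that has an $R$-predecessor but no $L$-successor.

The number $\deg(y)$ of $L$-successors of an individual $y$ in $\mathcal I_g$ does not depend on $g$. It is positive iff $y\in Y$, and $y$ has at least that many $L$-successors in every model.

**Arbitrary ABoxes.** Let $M_0$ be the count of $q^{\mathrm{pat}}$ in $\mathcal A$, and let $U$ be the set of $L$-successors of $\mathsf o$ in $\mathcal A$. The count of $q^{\mathrm{pat}}$ in $\mathcal I_\emptyset$ is also $M_0$, since either a ground atom fails in both or all variables are confined to $U$. So the minimum is $0$ if $M_0=0$.

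Otherwise put $s=\sum_{y\in Y}\deg(y)^k$, and note that
$$M_0\le|U|^k\le s.$$
In every model the second factor of $q$ is at least $s$. It is at least $s+1$ if some $R$-edge ends outside $Y$. In $\mathcal I_g$ it equals $s$ if $g$ is total, and $s+1$ otherwise.

Thus $\mathcal I_\emptyset$ has count at most $(s+1)M_0$. Any model with an extra match of $q^{\mathrm{pat}}$ has count at least $s(M_0+1)\ge(s+1)M_0$. It follows that the minimum is $sM_0$ if some total $g$ creates no new match of $q^{\mathrm{pat}}$, and $(s+1)M_0$ otherwise.

Let $C=\{y\in U\mid R(\mathsf d,y)\in\mathcal A\}$, a subset of $Y$. Only new edges into $C$ can be used by $q^{\mathrm{pat}}$. So if $Y\ne C$, a suitable $g$ exists.

If $Y=C$, let $\mathcal D$ be the restriction of $\mathcal A$ to $U$, with $C$ interpreted as just defined, and let $X=F\cap U$. Since $M_0>0$, the conjunction $q^{\mathrm{pat}}$ gains a match iff one of the patterns does. Hence the minimum is $sM_0$ iff $(\mathcal D,X)$ has a safe choice, and Lemma 2 applies.

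**Hardness.** Take $(\mathcal D,X)$ from Lemma 3. Add $A(x)$ for $x\in X$, and $L(\mathsf o,v)$ for all individuals $v$ of $\mathcal D$. Then $F=X$ and $Y=C$, and the default matches give $M_0>0$. The minimum is below $sM_0+1$ iff the given instance is colourable. ∎

## 7 Exhaustive Rooted Counting CQs

We prove Theorem 2(c). The previous constructions let all individuals share one new successor at a single fixed cost. An exhaustive rooted query counts each edge into that successor separately, so we need a different way to obtain complete information from the data. We make every ABox easy unless it is *balanced*, and then use balance to force the existence of wires.

### 7.1 Balanced Structures

Extend $\sigma$ by binary symbols $\mathsf{In},\mathsf{Lt},\mathsf{Conf},Z,Z'$, and list all symbols as $P_1,\dots,P_h$. A structure with $N$ elements is *balanced* if every element has exactly $N/2$ successors in every $P_i$.

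Write $v\sim x$ for $\mathsf{In}(v,x)\wedge\mathsf{In}(x,v)$, and call $\{x\mid v\sim x\}$ the *region* of $v$. Let $\chi(v)$ be a universal, equality-free formula stating the following.

1. The region of $v$ satisfies $\theta$.
2. On the region, $\mathsf{Lt}$ is irreflexive and transitive and contains $\mathsf{Next}$.
3. Every $x$ in the region satisfies $Z(x,x)$ and $\neg Z'(x,x)$. If moreover $\neg\mathsf{Start}(x)$, then every $y$ with $Z'(x,y)\wedge\neg Z(x,y)$ lies in the region and satisfies $\mathsf{Next}(y,x)$.
4. In the region, $\mathsf{Conf}(x,x)$ holds unless $\mathsf{End}(x)$, and $\mathsf{Conf}$ agrees with $\mathsf{Adj}$ on pairs of $\mathsf{End}$ elements.

**Lemma 4.** *If a finite balanced structure satisfies $\chi(v)$, then every $\mathsf{End}$ element in the region of $v$ ends a wire in that region.*

*Proof.* Each $x$ in the region has equally many $Z$- and $Z'$-successors. It is a $Z$-successor of itself but not a $Z'$-successor. So some $y$ satisfies $Z'(x,y)\wedge\neg Z(x,y)$. By (3), $x$ satisfies $\mathsf{Start}$ or has a $\mathsf{Next}$-predecessor in the region. By (2), following predecessors terminates. ∎

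### 7.2 The OMQ

Introduce a role name $\bar P_i$ for each $P_i$, and put
$$\mathcal T_3=\mathcal T_2\cup\{R\sqsubseteq\mathsf{Opt}\}\cup\{P_i\sqsubseteq\neg\bar P_i\mid 1\le i\le h\}.$$
Write $\neg\chi(v)$ as a disjunction of existentially quantified, non-contradictory conjunctions of literals. Replacing $\neg P_i$ by $\bar P_i$ turns these into CQs $\delta_j(v)$. Let $\mathsf{hub},\mathsf{one},\mathsf a,\mathsf b$ be individuals. Consider the CQs
$$\delta_j(v)\wedge v\sim x\wedge R(x,\mathsf{one})\tag{1}$$
for all $j$, with $x$ a new variable, and the CQ
$$\mathsf{hub}\sim x\wedge\mathsf{hub}\sim u\wedge\mathsf{Conf}(x,u)\wedge R(x,\mathsf{one})\wedge R(u,\mathsf{one}).\tag{2}$$
Let $q^{\mathrm{chk}}$ be their conjunction, with disjoint variables and with an atom $L(\mathsf{hub},y)$ for each variable $y$.

Choose $k\ge 2h+8$ at least as large as the number of variables of $q^{\mathrm{chk}}$. Put $k'=k+2h+6$ and $r=2^{k-1}$. Define
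$$\begin{aligned}
q^{\mathrm{opt}}_\ell&:=L(\mathsf{hub},x)\wedge\mathsf{Opt}(x,y)\wedge\bigwedge_{i=1}^{\ell}L(y,z_i),\\
q^{\mathrm{bal}}&:=L(\mathsf{hub},x)\wedge R(x,y)\wedge L(\mathsf{hub},y)\wedge\bigwedge_{i=1}^{k}\big(L(y,z_i)\wedge L(\mathsf{hub},z_i)\big)\\
&\qquad\wedge\bigwedge_{i=1}^{h}\big(P_i(z_1,z_{2i})\wedge\bar P_i(z_1,z_{2i+1})\big).
\end{aligned}$$
Let $\Gamma'$ consist of the following ground atoms:

- $R(\mathsf{hub},\mathsf{hub})$, and $L(\mathsf{hub},y)$ for each of the four individuals $y$;
- $L(\mathsf{one},\mathsf a)$ and $L(\mathsf{one},\mathsf b)$;
- $P_i(\mathsf a,\mathsf a)$ and $\bar P_i(\mathsf a,\mathsf b)$ for all $i$.

The query $q$ is the conjunction, with disjoint variables, of $r$ copies of $q^{\mathrm{opt}}_k$, one copy each of $q^{\mathrm{opt}}_{k'}$, $q^{\mathrm{bal}}$ and $q^{\mathrm{chk}}$, and $\Gamma'$. All variables are counting variables. The query is exhaustive and rooted.

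### 7.3 Arbitrary ABoxes

We reuse $F$, $Y$, $\deg$ and $\mathcal I_g$ from Section 6, adding every $R$-edge to $\mathsf{Opt}$. If $q$ has count $0$ in $\mathcal I_\emptyset$, we are done. Otherwise $\Gamma'\subseteq\mathcal A$, and all factors below are positive. Let $U$ be the set of $L$-successors of $\mathsf{hub}$ in $\mathcal A$, and let $N=|U|\ge4$.

An *option* of $x\in F\cap U$ is a $y\in Y$ with $\mathsf{Opt}(x,y)\in\mathcal A$. A *placement* is a partial map $g$ that sends elements of $F\cap U$ to their options. The count of $q^{\mathrm{opt}}_\ell$ in $\mathcal I_g$ is
$$E_\ell=\sum_{(x,y)}\deg(y)^\ell+\big|\{x\in F\cap U\mid g(x)\text{ is undefined}\}\big|,$$
where the sum ranges over the pairs with $x\in U$ that are $\mathsf{Opt}$- or $R$-edges of $\mathcal A$.

The minimum is attained in some $\mathcal I_g$ with $g$ a placement. To see this, take any model and pick an $R$-successor $y_x$ of each $x\in F\cap U$. Set $g(x)=y_x$ whenever $y_x$ is an option of $x$. Every other pair $(x,y_x)$ contributes nothing to the sum above, but yields a match of $q^{\mathrm{opt}}_\ell$ in the model. Matches of $q^{\mathrm{bal}}$ and $q^{\mathrm{chk}}$ in $\mathcal I_g$ stay inside $U$, so they are also matches in the model. Hence no factor is larger in $\mathcal I_g$.

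**Weights.** For $y\in U$, let $U_y$ be its set of $L$-successors in $U$. For $u\in U_y$, let $a_i(u)$ and $\bar a_i(u)$ count the $P_i$- and $\bar P_i$-successors of $u$ in $U_y$. The *weight* of $y$ is the integer
$$\lambda(y)=|U_y|^{k-2h-1}\sum_{u\in U_y}\prod_{i=1}^h4\,a_i(u)\,\bar a_i(u).$$
Elements outside $U$ have weight $0$.

Let $\Lambda$ be the sum of $\lambda(y)$ over the $R$-edges $(x,y)$ of $\mathcal I_g$ with $x\in U$. Then $q^{\mathrm{bal}}$ has count $\Lambda/4^h$. Writing $M$ for the count of $q^{\mathrm{chk}}$, the count of $q$ in $\mathcal I_g$ is
$$4^{-h}\,E_k^{\,r}\,E_{k'}\,\Lambda\,M.\tag{3}$$

Disjointness gives $a_i(u)+\bar a_i(u)\le|U_y|$, and hence $4a_i(u)\bar a_i(u)\le|U_y|^2$. This has three consequences.

- We always have $\lambda(y)\le|U_y|^k$.
- If $\lambda(y)>0$, then $|U_y|\ge2$, and so $\lambda(y)\ge r$. By $\Gamma'$, this applies to $\mathsf{one}$.
- We have $\lambda(\mathsf{hub})=N^k$ iff the $P_i$ form a balanced structure on $U$ and each $\bar P_i$ is the complement of $P_i$ on $U$. In that case we call $\mathcal A$ *balanced*. Otherwise $\lambda(\mathsf{hub})\le N^k-\Delta$, where $\Delta=N^{k-2h-1}$.

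Recall that $R(\mathsf{hub},\mathsf{hub})\in\mathcal A$. Every placement therefore satisfies
$$\Lambda\le E_k,\qquad \Lambda\le N^{k+2},\qquad E_{k'}\ge N^{k'},\qquad M\le N^k.\tag{4}$$
If $\mathcal A$ is not balanced, it also satisfies $E_k\ge\Lambda+\Delta$.

**Lemma 5.** *Suppose $g(x)=y$ and $\lambda(y)>0$. Making $g(x)$ undefined does not increase the count in any of the following cases: (i) $\lambda(y)>r$; (ii) doing so decreases $M$; (iii) $\mathcal A$ is not balanced.*

*Proof.* The change adds $1$ to $E_k$ and to $E_{k'}$, subtracts $\lambda(y)$ from $\Lambda$, and replaces $M$ by some $M'\le M$. By (3), (4) and the inequality $1+t\le e^t$, the count is multiplied by at most
$$\exp\Big(N^{-k'}-\Big(\frac{\lambda(y)}{\Lambda}-\frac r{E_k}\Big)-\frac{M-M'}M\Big).$$
Both subtracted terms are nonnegative, so it suffices that one of them is at least $N^{-k'}$. In case (i), the first is at least $1/\Lambda\ge N^{-k-2}$. In case (ii), the second is at least $N^{-k}$. In case (iii), the first is at least
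$$\frac1\Lambda-\frac1{\Lambda+\Delta}=\frac{\Delta}{\Lambda(\Lambda+\Delta)}\ge\frac{N^{k-2h-1}}{2N^{2k+4}}\ge N^{-k'}.$$
This covers all three cases. ∎

**Reduction to $\mathrm{IND}(G)$.** If $x$ has an option of weight $0$, that option is not $\mathsf{one}$, and placing $x$ there is optimal for every factor. Fix these placements, and let $F'$ be the rest of $F\cap U$. If $\mathcal A$ is not balanced, Lemma 5 shows that leaving all of $F'$ unplaced is optimal. The minimum is then computable in polynomial time.

Suppose $\mathcal A$ is balanced. Call an extension of the fixed placements *clean* if it places elements of $F'$ only on options of weight $r$ and creates no new match of $q^{\mathrm{chk}}$. By repeated use of Lemma 5, some optimal placement is clean.

By (3), the count of a clean placement is a polynomial-time computable function $f(i)$ of the number $i$ of placed elements of $F'$. Unplacing an element of $F'$ preserves cleanness, so the attainable values of $i$ form an interval $[0,i^*]$. Hence the minimum is below $m$ iff there is an $i\le|F'|$ with $f(i)<m$ and the least such $i$ is at most $i^*$.

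It remains to describe $i^*$. Elements with no option of weight $r$ cannot be placed. Those with such an option other than $\mathsf{one}$ can always be placed. Among the others, discard each $x$ for which the edge $R(x,\mathsf{one})$ alone creates a new match of $q^{\mathrm{chk}}$. The survivors can interact only through (2), so those outside the region of $\mathsf{hub}$ can always be placed.

If some survivor lies in the region, then $\chi(\mathsf{hub})$ holds, because of (1). Each such survivor satisfies $\mathsf{End}$, because of (2) and the $\mathsf{Conf}$-loops. By Lemma 4 it ends a wire, and we can find one and compute its label. By Lemma 1, a set of these survivors can be placed together iff their labels are pairwise non-adjacent. Comparing $i^*$ with a given number is therefore an instance of $\mathrm{IND}(G)$.

### 7.4 Hardness

Take an instance $w_1,\dots,w_n,j$ of $\mathrm{IND}(G)$, where we may assume $1\le j\le n$. Let $\mathfrak M$ be the model from Lemma 1(2). Let $U$ consist of:

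- the elements of $\mathfrak M$ and the four individuals of $q$;
- a new element for each variable of each CQ (1);
- padding elements, which make up at least half of $U$ and make $N=|U|$ even.

We first define the $P_i$ on pairs whose second component is not padding. Exactly the following facts hold.

- On $\mathfrak M$: its own relations, the transitive closure of $\mathsf{Next}$ as $\mathsf{Lt}$, and the $\mathsf{Conf}$-facts required by item 4 of $\chi$.
- For $x$ in $\mathfrak M$: $\mathsf{hub}\sim x$, $Z(x,x)$ and $Z'(x,y)$, where $y$ is the predecessor of $x$, or $\mathsf{hub}$ if there is none.
- All $P_i(\mathsf a,\mathsf a)$, and the $P_i$-atoms of each CQ (1) on the new elements for its variables.

Next add edges into the padding until every element has $N/2$ successors in every $P_i$. For $x$ in $\mathfrak M$, use the same padding elements for $Z$ and $Z'$. Let $\bar P_i$ be the complement of $P_i$. The region of $\mathsf{hub}$ is then $\mathfrak M$, and $\chi(\mathsf{hub})$ holds. No other region meets $\mathfrak M$.

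Complete the ABox with:

- $\Gamma'$, and $L(\mathsf{hub},u)$ for all $u\in U$;
- $A(e)$ and $\mathsf{Opt}(e,\mathsf{one})$ for the $n$ $\mathsf{End}$ elements $e$ of $\mathfrak M$;
- the $R$-atom of each CQ (1) on its new elements, and $R(s,\mathsf{one})$ for one $\mathsf{Start}$ element $s$ of $\mathfrak M$.

The last item gives $q^{\mathrm{chk}}$ a match. Let $n_0$ be the number of edges it contributes.

This ABox is balanced and has $\lambda(\mathsf{one})=r$. The set $F'$ consists of the $n$ $\mathsf{End}$ elements of $\mathfrak M$. Clean placements correspond exactly to sets of positions whose vertices are pairwise non-adjacent. For a clean placement of $i$ elements, $M$ is a positive constant and
$$E_\ell=N^\ell+2^\ell(n+n_0)+n-i,\qquad \Lambda=N^k+r(n_0+i).$$
Treating $i$ as a real variable in $[0,n]$, we get
$$\frac{d}{di}\ln f(i)=\frac{r(E_k-\Lambda)}{E_k\Lambda}-\frac1{E_{k'}}.$$
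The first term is $O(N^{1-2k})$ and the second is $\Theta(N^{-k'})$, with constants depending only on $q$. Since $k'\le2k-2$, the derivative is negative once $N$ exceeds a constant, which we ensure by padding. So $f$ is strictly decreasing, and the given instance is positive iff the minimum is below $f(j)+1$. This completes the proof of Theorem 2. ∎

## 8 Intermediate Complexity and Undecidability

We now prove Theorem 1 by the delayed diagonalization of Ladner [1975]. Assume P ≠ NP.

Let $H\subseteq\mathbb N$ be such that membership of $n$ is decidable in time polynomial in $n$. Define a polynomial-time graph $G_H$ as follows. Strings encode pairs $(J,v)$, where $J$ is a graph on $\{1,\dots,n\}$ given by its adjacency matrix and $v$ is a vertex of $J$. Join $(J,v)$ to $(J,v')$ if $n\in H$ and $vv'$ is an edge of $J$. There are no other edges.

Let $\Pi_H$ be $\mathrm{COL}(G_H)$ in cases (a) and (b), and $\mathrm{IND}(G_H)$ in case (c). We need three observations.

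- If $H$ is finite, then $\Pi_H$ is in P, because the components of $G_H$ have bounded size.
- If $H$ is cofinite, then $\Pi_H$ is NP-hard: pad an instance of 3-colourability or independent set with isolated vertices.
- An instance of length $\ell$ can be decided by brute force from $H\cap[0,\ell]$.

We build such sets by an infinite computation. At tick $n$ it declares whether $n$ belongs to each set, and it performs one step of a background task. Membership of $n$ is then decidable in time polynomial in $n$, and a clocked machine for it is obtained effectively. A typical task searches for an input on which a given clocked machine errs. It tests the inputs in order by brute force, and waits whenever it needs a part of a set that has not yet been declared.

**Incomparable OMQs.** We build sets $H_1,H_2,\dots$ together. Go through all triples $(i,j,\mu)$, where $i\ne j$ and $\mu$ is a polynomially clocked oracle machine. For each triple, search for an input on which $\mu$ with oracle $\Pi_{H_j}$ fails to decide $\Pi_{H_i}$. During this search, put every declared number into $H_i$ and into no other set.

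If a search never ended, then $H_i$ would be cofinite, $H_j$ would be finite, and $\mu$ would be correct. This would give P = NP. So all searches end, and the problems $\Pi_{H_i}$ are pairwise incomparable. As they all belong to NP, none is in P or NP-hard. Theorem 2 turns them into the required OMQs.

**Tractability.** The set of indices $e$ for which the recursively enumerable set $W_e$ is finite is $\Sigma^0_2$-complete [Soare, 1987]. Given $e$, build $H$ in rounds. Round $i$ has two phases.

1. Keep numbers out of $H$ until $i$ elements of $W_e$ have been enumerated.
2. Put numbers into $H$ until the $i$-th clocked machine is seen to err on $\Pi_H$.

The second phase always ends, since otherwise an NP-hard problem would be in P. If $W_e$ is finite, some first phase lasts forever, so $H$ is finite and $\Pi_H$ is in P. If $W_e$ is infinite, every clocked machine errs, so $\Pi_H$ is not in P. Theorem 2 is effective, so tractability is $\Sigma^0_2$-hard in $\mathcal Q$.

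**Hardness.** Now put numbers into $H$ during the first phase. In the second phase, keep them out until the $i$-th clocked function is seen not to reduce SAT to $\Pi_H$. This phase always ends, since otherwise SAT would be in P. If $W_e$ is finite, then $H$ is cofinite and $\Pi_H$ is NP-hard. If $W_e$ is infinite, every reduction fails. So coNP-hardness is also $\Sigma^0_2$-hard in $\mathcal Q$.

Finally, each of the two properties states that some clocked machine is correct on all inputs. Correctness on a given input is decidable, so both properties are in $\Sigma^0_2$. ∎

By binary search, computing the minimum is polynomial-time Turing equivalent to $\mathrm{CA}(\mathcal T,q)$. The incomparability result and the undecidability of tractability therefore also apply to computing the best certain lower bound.

## 9 Conclusion & Future Work

Unless P = NP, counting OMQs over DL-Lite have no P/coNP dichotomy, and their tractable cases cannot even be enumerated. Rootedness and exhaustiveness do not change this, except when both are imposed in DL-Lite$_{\mathrm{core}}$. Since $\mathcal T_1$ suffices for Theorem 1(a), the negative results extend to every ontology language that can express $A\sqsubseteq\exists R$. This includes $\mathcal{EL}$ and its extensions studied in [Bienvenu et al., 2022].

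Our queries are large and cyclic, and they contain individuals and self-joins. Dichotomies remain possible for acyclic or self-join-free CCQs, and these are natural places to extend the results on atomic queries of [Bienvenu et al., 2021]. Our construction for exhaustive rooted CCQs uses role disjointness, and we do not know whether positive axioms suffice. We also leave open the classification of individual TBoxes with role inclusions.
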